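\documentclass[a4paper,12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xs}{X^{\ast}}
\newcommand{\xs}{x^{\ast}}
\newcommand{\ys}{y^{\ast}}
\newcommand{\zs}{z^{\ast}}
\newcommand{\us}{u^{\ast}}
\newcommand{\vs}{v^{\ast}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the duality of diameter 2 properties]
{A short proof of the duality between diameter 2 properties and octahedrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haller, Langemets, and P\~oldvere showed that the three weak$^\ast$
diameter $2$ properties of a dual space correspond to three versions of
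octahedrality of the predual, and also to extension properties of
functionals. We prove all these equivalences by one short argument. An
application of the triangle inequality replaces the reformulations of
octahedrality used in the original proof. For weakly octahedral spaces,
it removes the net argument and the case analysis altogether.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a nonzero real Banach space with closed unit ball
$B_X$, unit sphere $S_X$, and dual $\Xs$. The \emph{weak$^\ast$ slices}
of $B_{\Xs}$ are the sets
\[
S(x,\delta)=\{\zs\in B_{\Xs}\colon \zs(x)>1-\delta\},
\qquad x\in S_X,\ \delta>0.
\]
\emph{Slices} of $B_X$ are defined in the same way, with the roles of $X$
and $\Xs$ interchanged. Following \cite{ALN}, one says that $X$ has the
\begin{itemize}
\item \emph{local diameter $2$ property} if all slices of $B_X$ have
diameter $2$;
\item \emph{diameter $2$ property} if all nonempty relatively weakly open
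subsets of $B_X$ have diameter $2$;
\item \emph{strong diameter $2$ property} if all finite convex
combinations $\sum_{i=1}^n\lambda_iS_i$ of slices of $B_X$ have
diameter $2$.
\end{itemize}
No two of these properties coincide \cite{ABL,BLR2}. Their
\emph{weak$^\ast$} versions for $\Xs$ are obtained by using weak$^\ast$
slices and relatively weak$^\ast$ open subsets of $B_{\Xs}$.

Deville \cite[Proposition~3]{D} proved that the dual of an octahedral
space has the weak$^\ast$ strong diameter $2$ property. The converse was
stated by Godefroy \cite[p.~12]{G}. Proofs were given by Becerra Guerrero,
L\'opez-P\'erez, and Rueda Zoca \cite[Theorem~2.1]{BLR} and by Haller,
Langemets, and P\~oldvere \cite{HLP}. The latter authors introduced
locally and weakly octahedral spaces and established the duality for all
three properties, together with characterizations by extensions of
functionals \cite[Theorems~3.1--3.6]{HLP}. The local property can also be
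described by roughness of the norm \cite[Proposition~I.1.11]{DGZ}.

Most of the work in \cite{HLP} lies in passing from diameter $2$ to
octahedrality. Each of the three cases goes through its own reformulation
of octahedrality \cite[Propositions~2.1, 2.2, and~2.4]{HLP}. The weak case,
for which we know of no other proof, is the most delicate. There one first
estimates $\|x_i+ty\|$ for finitely many unit vectors $x_i$ and for
$t\geq\eps$. The tolerance depends on the least nonzero value of
$|\xs(x_i)|$, and the vectors with $\xs(x_i)=0$ are treated separately.
One then passes to a subspace by a net of mesh of order $\eps^2$, with a
further distinction between small and large $t$.

We show that these steps are unnecessary. Testing $x+y$ with a single
functional gives the desired inequality up to the error $\delta(\|x\|+1)$.
This error is not small compared with $|\xs(x)|+1$. However, it is at most
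$\delta(\|x+y\|+2)$, so it can be absorbed into the quantity being
estimated. This works for all $x$ in the subspace at once, with
$\delta=\eps/3$, and in all three cases.

The remaining ingredients are known. The average of slices over a net,
which we use in the strong case, comes from \cite{BLR} and \cite{HLP}. The
Hahn--Banach argument leading back to diameter $2$ is that of \cite{HLP},
carried out once instead of three times. The observation closest to our
estimate is in the proof of \cite[Proposition~3.4]{HL}: a vector violating
the inequality of weak octahedrality has norm bounded in terms of $\eps$.
There it serves to set up a net.

Section~\ref{sec:oct} contains the definitions and the estimate, and
Section~\ref{sec:crit} contains the duality theorems. The only theorems we
use are those of Hahn--Banach and Goldstine.

\section{Octahedrality}\label{sec:oct}

Below, $E$ denotes a nonzero finite-dimensional subspace of $X$.

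\begin{definition}[see \cite{G,HLP}]
The space $X$ is \emph{octahedral} if, given $E$ and $\eps>0$, some
$y\in S_X$ satisfies
\[
\|x+y\|\geq(1-\eps)(\|x\|+1)\quad\text{for all $x\in E$.}
\]
It is \emph{locally octahedral} if this holds whenever $\dim E=1$. It is
\emph{weakly octahedral} if, given $E$, $\xs\in B_{\Xs}$, and $\eps>0$,
some $y\in S_X$ satisfies
\[
\|x+y\|\geq(1-\eps)(|\xs(x)|+1)\quad\text{for all $x\in E$.}
\]
\end{definition}

To treat the three notions together, call a pair $(E,A)$ with
$A\subset B_{\Xs}$ \emph{admissible}
\begin{itemize}
\item[(a)] in the \emph{local case}, if $\dim E=1$ and $A=B_{\Xs}$;
\item[(b)] in the \emph{weak case}, if $A$ is a singleton;
\item[(c)] in the \emph{strong case}, if $A=B_{\Xs}$.
\end{itemize}
Since $\|x\|=\max_{\xs\in B_{\Xs}}|\xs(x)|$, local octahedrality, weak
octahedrality, and octahedrality say, respectively, that for every
admissible pair and every $\eps>0$ there is a $y\in S_X$ with
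\begin{equation}\label{eq:oct}
\|x+y\|\geq(1-\eps)(|\xs(x)|+1)
\quad\text{for all $x\in E$ and $\xs\in A$.}
\end{equation}

The following estimate will give \eqref{eq:oct} in every case.

\begin{lemma}\label{lem}
Let $x\in X$, $y\in S_X$, $a\geq0$, and $\delta>0$. If some
$\zs\in B_{\Xs}$ satisfies $\zs(x)\geq a-\delta\|x\|$ and
$\zs(y)\geq1-\delta$, then
\[
\|x+y\|\geq(1-3\delta)(a+1).
\]
\end{lemma}

\begin{proof}
Since $\|x\|\leq\|x+y\|+1$,
\[
\|x+y\|\geq\zs(x+y)\geq a+1-\delta(\|x\|+1)\geq a+1-\delta(\|x+y\|+2).
\]
Hence $(1+\delta)\|x+y\|\geq(1-2\delta)(a+1)\geq(1+\delta)(1-3\delta)(a+1)$.
\end{proof}

\section{Criteria for diameter 2 properties}\label{sec:crit}

For $\xs\in B_{\Xs}$ and $\delta>0$, put
\[
W(\xs,E,\delta)=\bigl\{\zs\in B_{\Xs}\colon\|(\zs-\xs)|_E\|<\delta\bigr\}.
\]
The restriction map $\Xs\to E^\ast$ is weak$^\ast$-to-norm continuous,
because $E$ is finite-dimensional. So these sets are relatively
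weak$^\ast$ open in $B_{\Xs}$. As $E$ and $\delta$ vary, they form a base
of neighbourhoods of $\xs$.

\begin{theorem}[{\cite[Theorems~3.1, 3.3, and~3.5]{HLP}}]\label{thm:main}
In each of the cases {\rm(a)}, {\rm(b)}, and {\rm(c)}, the following are
equivalent:
\begin{itemize}
\item[{\rm(i)}] $\Xs$ has, respectively, the weak$^\ast$ local diameter $2$
property, the weak$^\ast$ diameter $2$ property, or the weak$^\ast$ strong
diameter $2$ property;
\item[{\rm(ii)}] $X$ is, respectively, locally octahedral, weakly
octahedral, or octahedral;
\item[{\rm(iii)}] given an admissible pair $(E,A)$ and $0<\eps_0<\eps$,
there is a $y\in S_X$ such that, for all $\xs\in A$ and
$|\gamma|\leq1+\eps_0$, some $\ys\in(1+\eps)B_{\Xs}$ satisfies
\[
\ys|_E=\xs|_E\quad\text{and}\quad\ys(y)=\gamma;
\]
\item[{\rm(iii$'$)}] given an admissible pair $(E,A)$, functionals
$\xs_1,\dotsc,\xs_n\in A$, and $\eps>0$, there are $y\in S_X$ and
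$\us_i,\vs_i\in(1+\eps)B_{\Xs}$ such that, for all $i$,
\[
\us_i|_E=\vs_i|_E=\xs_i|_E\quad\text{and}\quad\us_i(y)-\vs_i(y)>2-\eps.
\]
\end{itemize}
In case {\rm(a)}, they are also equivalent to
\begin{itemize}
\item[{\rm(iii$''$)}] condition {\rm(iii$'$)} restricted to $n=1$,
$E=\spn\{x\}$, and $\xs_1(x)=1$, where $x\in S_X$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $(E,A)$ be admissible, let $\eps>0$, and put
$\delta=\eps/3$. In case (b), where $A=\{\xs\}$, take $n=1$ and
$W_1=W(\xs,E,\delta)$. In cases (a) and (c), choose
$x_1,\dotsc,x_n\in S_E$ so that the points $\pm x_i$ form a $\delta/2$-net
for $S_E$, with $n=1$ in case (a), and take $W_i=S(x_i,\delta/2)$.

For any $x\in E$ and $\xs\in A$, one of the $2n$ sets $\pm W_i$ consists of
functionals $\zs$ with
\begin{equation}\label{eq:x}
\zs(x)\geq|\xs(x)|-\delta\|x\|.
\end{equation}
Indeed, we may assume that $\|x\|=1$. In case (b), take $\pm W_1$ according
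to the sign of $\xs(x)$. In the other cases, take the slice defined by a
point of the net within $\delta/2$ of $x$; on it, $\zs(x)>1-\delta$.

By (i), the set $\frac1n\sum_{i=1}^nW_i$ has diameter $2$. So there are
$\us_i,\vs_i\in W_i$ and $y\in S_X$ with
\[
\sum_{i=1}^n\bigl(\us_i(y)-\vs_i(y)\bigr)>2n-\delta.
\]
The $2n$ numbers $\us_i(y)$ and $-\vs_i(y)$ are at most $1$, so each exceeds
$1-\delta$. Thus every set $\pm W_i$ contains a $\zs$ with
$\zs(y)>1-\delta$. Now \eqref{eq:x} and Lemma~\ref{lem}, with
$a=|\xs(x)|$, give \eqref{eq:oct}.

\medskip
(ii)$\Rightarrow$(iii). Choose $y\in S_X$ satisfying \eqref{eq:oct} with
$(1+\eps_0)/(1+\eps)$ in place of $1-\eps$. Then $y\notin E$, since the
inequality fails for $x=-y$. Given $\xs\in A$ and $|\gamma|\leq1+\eps_0$,
define $g$ on $E\oplus\R y$ by $g(x+ty)=\xs(x)+t\gamma$. For all $x\in E$,
we have $|g(x)|\leq\|x\|$ and
\[
|g(x+y)|\leq(1+\eps_0)(|\xs(x)|+1)\leq(1+\eps)\|x+y\|.
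\]
By homogeneity, $\|g\|\leq1+\eps$. Let $\ys$ be a Hahn--Banach extension
of $g$.

\medskip
(iii)$\Rightarrow$(iii$'$). Apply (iii) to each $\xs_i$ with $\gamma=\pm1$.

\medskip
(iii$'$)$\Rightarrow$(i). Let $C=\sum_{i=1}^n\lambda_iW_i$ be one of the
sets whose diameter is in question, with $n=1$ in cases (a) and (b). Each
$W_i$ is nonempty and relatively weak$^\ast$ open. Hence there are an
admissible pair $(E,A)$, functionals $\xs_i\in A$, and $\delta>0$ with
$W(\xs_i,E,\delta)\subset W_i$ for all $i$. In case (a), we use here that
$S(x,\delta)=W(\xs_1,\spn\{x\},\delta)$ when $\xs_1(x)=1$; so
(iii$''$) suffices in this case.

For $0<\eps<\delta$, take $y$, $\us_i$, and $\vs_i$ from (iii$'$). The
functionals $\us_i/(1+\eps)$ and $\vs_i/(1+\eps)$ lie in $B_{\Xs}$, and
their restrictions to $E$ are within $\eps$ of $\xs_i|_E$. So they belong
to $W_i$, and
\[
2\geq\diam C\geq\sum_{i=1}^n\lambda_i\frac{\us_i(y)-\vs_i(y)}{1+\eps}
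>\frac{2-\eps}{1+\eps}.
\]
Letting $\eps\to0$ gives $\diam C=2$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} covers all the extension conditions of \cite{HLP}.
In case (b), they are exactly (iii) and (iii$'$). In cases (a) and (c), the
vector $y$ is allowed in \cite{HLP} to depend on a prescribed value
$\xs(x)\in[-1,1]$, or on finitely many prescribed functionals. Each of those
conditions therefore follows from (iii), and implies (iii$''$) in case (a)
and (iii$'$) in case (c).
\end{remark}

\begin{remark}
In case (b), the finite dimension of $E$ is needed only to make
$W(\xs,E,\delta)$ open. For a fixed $\xs\in B_{\Xs}$ and a fixed subspace
$E$ of any dimension, the same proof shows that $W(\xs,E,\delta)$ has
diameter $2$ for every $\delta>0$ if and only if, for every $\eps>0$, some
$y\in S_X$ satisfies \eqref{eq:oct} with $A=\{\xs\}$.
\end{remark}

The criteria for $X$ itself follow by the usual passage to the bidual.

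\begin{theorem}[{\cite[Theorems~3.2, 3.4, and~3.6]{HLP}}]
The space $X$ has the local diameter $2$ property, the diameter $2$
property, or the strong diameter $2$ property if and only if $\Xs$ is,
respectively, locally octahedral, weakly octahedral, or octahedral.
\end{theorem}

\begin{proof}
The slices of $B_X$ are the sets $W\cap B_X$, where $W$ is a weak$^\ast$
slice of $B_{X^{\ast\ast}}$. The relatively weakly open subsets of $B_X$
arise in the same way from relatively weak$^\ast$ open sets $W$. By
Goldstine's theorem, $W\cap B_X$ is weak$^\ast$ dense in $W$. Hence a convex
combination $\sum_i\lambda_i(W_i\cap B_X)$ is weak$^\ast$ dense in
$\sum_i\lambda_iW_i$. These two sets have the same diameter, because the
norm of $X^{\ast\ast}$ is weak$^\ast$ lower semicontinuous. So each
diameter $2$ property of $X$ is equivalent to its weak$^\ast$ version for
$X^{\ast\ast}$. Apply Theorem~\ref{thm:main} to $\Xs$.
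\end{proof}

\end{document}
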